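# SMEFT at NNLO and beyond: $Vh$ production through dimension eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitudes for Higgsstrahlung ($Vh$) at next-to-next-to-leading order (NNLO) in QCD are extended to order $1/\Lambda^4$ in the flavour-symmetric Standard Model effective field theory (SMEFT). All operators of dimension six and eight that enter the Born process are covered. All but one couple to the quark currents of the Standard Model (SM). For these, an explicit kernel turns the differential SM cross section into the SMEFT one at any order in QCD, including N³LO. The remaining operator contains a spin-two quark bilinear and affects only $Wh$ production. Its tree-level and one-loop helicity amplitudes are derived analytically, and its two-loop form factor is obtained from a published result and a new fermion-loop term.

## 1 Introduction

Associated $Vh$ production is the channel in which the decay $h\to b\bar b$ was established [1]. It is also a sensitive probe of heavy new physics, because several SMEFT contributions grow with the $Vh$ invariant mass $Q$. The same growth makes terms of order $1/\Lambda^4$ relevant. At this order, dimension-eight interference must be kept together with the squared dimension-six amplitudes.

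At dimension six, $Vh$ production is known at NLO [2] and NNLO [3–5]. Gauld, Haisch and Schnell [4] obtained the NNLO amplitudes for the CP-even bosonic and current operators and matched them to a parton shower. Bonetti et al. [5] added the dipole operators in $Wh$ production. In the SM, N³LO has been reached for inclusive cross sections [6] and for $W^+h$ distributions [7]. The dimension-eight calculations [8, 9] are at leading order.

Spin-two quark operators have been studied for resonance production, at NLO [10], through their form factors [11] and in the inclusive NNLO cross section [12]. Their interference with a vector current requires amplitudes with open spin indices. To our knowledge these have not been given analytically at one loop for the non-singlet operator.

This article extends the amplitudes of [4] in two directions. It supplies all NNLO amplitudes through dimension eight. For every operator but one, it also removes the restriction to NNLO. The work is analytic throughout: no Monte Carlo implementation or numerical prediction is presented.

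Section 2 classifies the operators, and Section 3 presents the QCD corrections. Section 4 describes the effects of the spin-two operator, and Section 5 concludes. The one-loop amplitude is derived in Appendix A.

## 2 SMEFT operators

We take the light fermions to be massless, impose $U(3)^5$ flavour symmetry and work at tree level in the electroweak couplings. We keep every CP-even or CP-odd operator of dimension at most eight that contributes to $q\bar q'\to\ell\bar\ell' h$, including double insertions.

Operators with a gluon field strength or four quarks have no Born amplitude and are left out, as in [4]. The QCD corrections considered are those in which the colourless particles attach to an open quark line (types B, C and D of [4]). Closed-loop contributions such as $gg\to Zh$ [13] are separately finite and are not treated.

Flavour symmetry forbids chirality-flipping bilinears. At dimension six, the quarks therefore appear only in currents $J_f^\mu$, where $f$ labels flavour and chirality. At dimension eight, the allowed fermionic classes are [14]

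$$\psi^2H^4D,\quad \psi^2XH^2D,\quad \psi^4H^2,\quad \psi^2X^2D,\quad \psi^4X,\quad \psi^4D^2,\quad \psi^2H^2D^3 .$$

The $q\bar qHH^\dagger$ amplitudes of the last class equal the dimension-six amplitude times $s$ or $t-u$. For each isospin structure we may thus choose the operators

$$J^\mu D^2\big(H^\dagger i\overleftrightarrow D_\mu H\big),\qquad O^{\mu\nu}(D_\mu H)^\dagger D_\nu H,\qquad O^{\mu\nu}=\frac i4\,\bar q\big(\gamma^\mu\overleftrightarrow D^\nu+\gamma^\nu\overleftrightarrow D^\mu\big)q, \tag{2.1}$$

and likewise for leptons. The omission of gluonic operators refers to this basis.

In unitary gauge this basis has no $hf\bar f$ vertex and no mixing of $h$ with a gauge boson. Hence the quark line carries exactly one electroweak vertex. For the same reason, $\psi^2X^2D$, $\psi^4X$ and $\psi^4D^2$ cannot produce the required final state. The first three classes involve the quarks only through $J_f^\mu$, after a Fierz transformation in the case of $\psi^4H^2$.

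It remains to examine $O^{\mu\nu}$. The neutral components of the symmetrised Higgs bilinear in (2.1) contain only $W^+W^-$, $ZZ$ and $\partial h\,\partial h$, times powers of $v+h$. They do not contribute. The charged component of the triplet operator does:

$$Q_T=O^{a\,\mu\nu}(D_\mu H)^\dagger\sigma^aD_\nu H\ \supset\ -i\sqrt2\,m_W\,O^{\mu\nu}_{\bar ud}\,\partial_\mu h\,W^+_\nu+\text{h.c.} \tag{2.2}$$

Here $D_\mu=\partial_\mu-igA_\mu$.

Let $j^\mu=\langle\ell|\gamma^\mu|\bar\ell]$ be the lepton current. To all orders in QCD the amplitude is then

$$\mathcal M=\sum_f\langle J_f^\mu\rangle E_{f\mu}+A_0\,\xi\,\langle O^{\mu\nu}\rangle\,p_{h\mu}j_\nu , \tag{2.3}$$

with

$$\xi=\mp\frac{2C_T\,(Q^2-m_W^2)}{g_2^2\Lambda^4}\quad(W^\pm h),\qquad \xi=0\quad(Zh). \tag{2.4}$$

The brackets denote QCD matrix elements. The vectors $E_f$ depend only on the colourless momenta and can be read off the Born amplitudes [4, 8, 9]. The SM value $E_f=g_fA_0\,j$ defines $A_0$. Here $g_f$ is the $Zq\bar q$ coupling for $Zh$, while $g_f=1$ for $Wh$.

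The first term of (2.3) needs only the QCD currents used in [4]. In particular, $Zh$ production requires no new QCD amplitude through dimension eight.

## 3 Calculation in a nutshell

### 3.1 Current operators at any order

The first term of (2.3) can also be obtained without access to amplitudes. The method combines the factorisation familiar from the SM [15] with standard angular projectors [16]. Related decompositions were used for SM reweighting in [17] and for anomalous couplings at leading order in [18].

Work in the $Vh$ rest frame, where current conservation gives $J_f^0=0$. Let the lepton pair have mass $m$ and energy $E_V$, and let it move along the third axis. Denote by $\mathbf n$ the direction of the fermion in the rest frame of the pair. For left-handed leptons,

$$\mathbf j=\sqrt2\,m\,\Gamma\,\mathbf u(\mathbf n),\qquad \Gamma=\mathrm{diag}(1,1,E_V/m),\qquad \mathbf u\mathbf u^\dagger=\tfrac12\big(1-\mathbf n\mathbf n^T+\mathbf n\cdot\mathbf S\big),$$

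where $(S^k)_{ij}=-i\epsilon_{kij}$. Since $\Gamma$ is invertible, we can define $\mathbf e_f(\mathbf n)$ by $\mathbf E_f=\sqrt2\,mA_0\Gamma\mathbf e_f$.

Let $\Phi$ collect the momenta of $h$, of the lepton pair and of all QCD radiation. Write $\sigma_{\rm SM}=\sum g_f^*g_{f'}\sigma^{ff'}$ for left-handed leptons. Then

$$\frac{d\sigma^{ff'}}{d\Phi\,d\Omega}=\frac3{4\pi}\,\mathbf u^\dagger\rho^{ff'}\mathbf u,\qquad \frac{d\sigma}{d\Phi\,d\Omega}\bigg|_{C_T=0}=\frac3{4\pi}\sum_{f,f'}\mathbf e_f^\dagger\,\rho^{ff'}\mathbf e_{f'} . \tag{3.1}$$

The same matrices $\rho^{ff'}(\Phi)$ appear in both formulas and contain all QCD effects.

To invert the first formula, write $\rho=\rho_S+\mathbf a\cdot\mathbf S$ with $\rho_S$ symmetric. The moments of the angular distribution with weights $1$, $\mathbf n\mathbf n^T$ and $\mathbf n$ are $\mathrm{tr}\rho$, $(2\,\mathrm{tr}\rho-\rho_S)/5$ and $\mathbf a$. Thus $\rho$ is the moment of $2-5\mathbf n\mathbf n^T+\mathbf n\cdot\mathbf S$, and

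$$\boxed{\frac{d\sigma}{d\Phi\,d\Omega'}\bigg|_{C_T=0}=\frac3{4\pi}\sum_{f,f'}\int\! d\Omega\,\Big[2\,\mathbf e_f^*\!\cdot\mathbf e_{f'}-5(\mathbf n\cdot\mathbf e_f^*)(\mathbf n\cdot\mathbf e_{f'})-i\,\mathbf n\cdot(\mathbf e_f^*\times\mathbf e_{f'})\Big]\frac{d\sigma^{ff'}}{d\Phi\,d\Omega}} \tag{3.2}$$

The $\mathbf e_f$ are evaluated at $\mathbf n'$, and the lepton chiralities are summed.

The kernel leaves the radiation unchanged, so it maps infrared-safe observables to infrared-safe observables. It therefore preserves the fixed-order accuracy of any SM calculation or matched generator. The SM input must have no lepton cuts, and its scales must not depend on $\mathbf n$. The kernel can be negative.

For $Zh$, the SM input must be separated by quark couplings. For $Wh$ there is a single current, so the ordinary SM cross section suffices. Applied to the calculation of [7], (3.2) determines the differential N³LO cross section for every operator other than $Q_T$.

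### 3.2 Tree-level amplitudes of $Q_T$

All partons are now outgoing. Their total momentum is $P$, with $P^2=Q^2$, and $s_{ij}=\langle ij\rangle[ji]$. Introduce a null vector $\Delta$ through

$$\not\!\Delta=|z\rangle[z|+|z]\langle z|,\qquad z_k=\langle z|k|z],\qquad f(k)=c+z_k .$$

Let $\mathcal A$ be the amplitude with quark vertex $\not\!\Delta f(k)$, where $k$ is the outgoing quark momentum, and with one-gluon vertex $2g_s\not\!\Delta\,\Delta\cdot A$. For $c=-z_P/2$ it equals $2\langle O^{\mu\nu}\rangle\Delta_\mu\Delta_\nu$. The coefficient of $c$ is the vector amplitude $\langle J^\mu\rangle\Delta_\mu$.

The tensor $O^{\mu\nu}$ is symmetric and, by the equations of motion, traceless. It is therefore fixed by its null contractions. After setting $c=-z_P/2$, the combination needed in (2.3) is

$$\langle O^{\mu\nu}\rangle p_{h\mu}j_\nu=-\frac14\sum_i\partial_\alpha\partial_\beta\,\mathcal A\Big(|z\rangle=|\ell\rangle+\alpha|i\rangle,\ |z]=|\bar\ell]+\beta|i]\Big)\Big|_{\alpha=\beta=0}. \tag{3.3}$$

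The sum runs over all partons and both leptons.

Label the quark $1^-$ and the antiquark $3^+$. The Born amplitude is $\langle1z\rangle[z3]f_1$, with $f_1=f(p_1)$. With an additional gluon $2^+$ the amplitude is $\sqrt2\,g_sT^A\mathcal A_0$, where

$$\mathcal A_0=Jf_1+\kappa,\qquad J=J_2+J_3, \tag{3.4}$$

$$J_2=\frac{\langle1z\rangle[z2]}{\langle23\rangle},\qquad J_3=\frac{\langle1z\rangle[z3]\langle13\rangle}{\langle12\rangle\langle23\rangle},\qquad \kappa=\frac{\langle1z\rangle^2[z2][z3]}{\langle12\rangle}=z_2J_3-z_3J_2 .$$

The other gluon helicity follows at any loop order from CP. One exchanges $1\leftrightarrow3$ and $\langle ij\rangle\leftrightarrow[ji]$, with a factor $+1$ for the spin-two amplitude and $-1$ for the vector amplitude.

For two gluons $a,b$ we use off-shell currents [19], with $S_I=\not\!p_I/p_I^2$:

$$\begin{aligned}
\bar U_{1a}&=-\bar u\not\!\varepsilon_aS_{1a},&\bar U_{1ab}&=-(\bar U_{1a}\not\!\varepsilon_b+\bar u\not\!\mathcal G)S_{1ab},\\
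V_{b3}&=S_{b3}\not\!\varepsilon_bv,&V_{ab3}&=S_{ab3}(\not\!\varepsilon_aV_{b3}+\not\!\mathcal Gv),
\end{aligned}$$

$$s_{ab}\,\mathcal G=\varepsilon_a\!\cdot\varepsilon_b\,(p_a-p_b)+2(\varepsilon_a\!\cdot p_b)\,\varepsilon_b-2(\varepsilon_b\!\cdot p_a)\,\varepsilon_a .$$

Attaching them to the two vertices gives the coefficient of $g_s^2T^aT^b$:

$$\begin{aligned}
\mathcal A={}&f_1\,\bar u\not\!\Delta V_{ab3}+f(p_{1a})\,\bar U_{1a}\not\!\Delta V_{b3}+f(p_{1ab})\,\bar U_{1ab}\not\!\Delta v\\
&+2\Delta\!\cdot\varepsilon_a\,\bar u\not\!\Delta V_{b3}+2\Delta\!\cdot\varepsilon_b\,\bar U_{1a}\not\!\Delta v+2\Delta\!\cdot\mathcal G\,\bar u\not\!\Delta v .
\end{aligned}\tag{3.5}$$

For a second quark pair, set $\varepsilon_{a,b}=0$ and $\mathcal G^\mu=\bar u_a\gamma^\mu v_b/s_{ab}$, with colour factor $T^A\otimes T^A$. The allowed flavour assignments are summed with Fermi signs.

### 3.3 Real-virtual corrections

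We work in $d=4-2\epsilon$ dimensions and define

$$t(s)=\frac1{\epsilon^2}\Big(\frac{\mu^2}{-s}\Big)^\epsilon,\qquad b(s)=\frac1\epsilon+2+\ln\frac{\mu^2}{-s},$$

with $t_{ij}=t(s_{ij})$ and $b_{ij}=b(s_{ij})$. The finite functions are

$$\mathrm{Ls}(s,s')=\mathrm{Li}_2\Big(1-\frac s{Q^2}\Big)+\mathrm{Li}_2\Big(1-\frac{s'}{Q^2}\Big)+\ln\frac s{Q^2}\ln\frac{s'}{Q^2}-\frac{\pi^2}6,$$

$$L_0=\ln\frac{Q^2}{s_{12}},\qquad L_{n+1}=\frac{Q^2L_n}{Q^2-s_{12}}-\frac1{n+1},\qquad M=\frac{s_{23}}{Q^2-s_{23}}\ln\frac{Q^2}{s_{23}} .$$

They are continued from negative invariants with $s\to s+i0$. We also set

$$\delta=z_1-z_2-z_3,\qquad \nu=\frac{\langle13\rangle\langle z|P|3]}{\langle1z\rangle(Q^2-s_{12})},\qquad f_*=f_1+\frac{\langle z1\rangle[2z]\langle23\rangle}{\langle13\rangle}.$$

In the 't Hooft–Veltman scheme, with $\alpha_s$ and $C_T$ renormalised in $\overline{\rm MS}$, the spin-two amplitude is

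$$\frac{\mathcal A}{\sqrt2g_sT^A}=\mathcal A_0+\frac{\alpha_s}{4\pi}e^{\epsilon\gamma_E}r_\Gamma\left[\frac N2\mathcal A_{\rm lc}-\frac{\mathcal A_{\rm sl}}{2N}+\Big(\frac{16C_F-3\beta_0}{6\epsilon}-\frac{C_F}3\Big)\mathcal A_0\right]. \tag{3.6}$$

Here $r_\Gamma=\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$ and $\beta_0=(11N-2n_f)/3$. Up to $O(\epsilon)$, the two colour structures are

$$\boxed{\begin{aligned}
\mathcal A_{\rm lc}&=-2\mathcal A_0(t_{12}+t_{23})-\kappa(3b_{12}+2b_{23}+1)+J_2f_1+\mathcal H,\\
\mathcal A_{\rm sl}&=-2\mathcal A_0\,t_{13}-\kappa(3b_{13}+2b_{23}+b_{12})-J_2f_1+\widetilde{\mathcal H}+\mathcal B .
\end{aligned}}\tag{3.7}$$

The tilde denotes the operation $\widetilde{\mathcal H}=-\dfrac{\langle13\rangle}{\langle12\rangle}\,\mathcal H\big|_{2\leftrightarrow3}$. It exchanges $J_2$ and $J_3$ and reverses the sign of $\kappa$. The function $\mathcal H$ is

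$$\begin{aligned}
\mathcal H={}&-2Jf_*\,\mathrm{Ls}(s_{12},s_{23})-\Big(3Jf_1+\tfrac43J\delta+\tfrac23\kappa\Big)b_{12}+2Jz_1(L_0+M)\\
&+\Big[J_3\big(c+\tfrac43z_P\big)-2Jz_3\Big]L_1-\tfrac23J_3z_3L_2\\
&+\nu J\Big[\big(c+\tfrac13z_P\big)L_0-\tfrac13z_3L_1\Big]+\nu J_3\Big[\big(c+\tfrac23z_P\big)L_1-\tfrac23z_3L_2\Big]\\
&-\tfrac59J\delta+\tfrac89\kappa+f_1(J_3-J_2)-\tfrac13z_3(5J_2+7J_3).
\end{aligned}\tag{3.8}$$

The remaining box is shortest in parametric form:

$$\begin{aligned}
\mathcal B=\int_0^1\!du\,dx\,dy\,\bigg\{&-\frac{2x[23]\langle z|K|2]Xf}{(K^2)^2}-\frac\kappa3\Big[b(K^2)-\frac43\Big]\\
&+\frac{2\langle1z\rangle}{\langle12\rangle K^2}\Big([23]\big(X+ux\langle12\rangle[z2]\big)f+\bar u[z3]\langle z|K|2]X\Big)\bigg\}.
\end{aligned}\tag{3.9}$$

A bar means $\bar x=1-x$, and

$$K=p_1+xp_2+yp_3,\qquad X=-\langle1|uK+\bar yp_3|z],\qquad f=f(\bar uK+\bar xp_2).$$

The $u$ integral is polynomial. The recursion (A.11) expresses the rest through logarithms and $\mathrm{Ls}(s_{12},s_{13})$.

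The poles of (3.6) multiply the tree amplitude, which has no $g^{\mu\nu}$ term. The four-dimensional trace is therefore $O(\epsilon)$, and (3.3) remains valid.

### 3.4 Two-loop virtual corrections

By chirality and charge conjugation, the two-parton matrix element is a form factor times its Born value. To compute it, choose $\Delta\cdot P=0$. Only the vertex graph has a scale at one loop.

Give the gluon propagator an extra factor $(-k^2)^{-\eta}$, and let $w=1-x-y$ be its Feynman parameter. The operator vertex then becomes $wf_1$. Contractions of its loop momentum vanish because $\not\!\Delta^2=0$. For spin $n=1,2$ and $\sigma=\epsilon+\eta$, the graph equals

$$F_n(\eta)=\frac{\Gamma(1+\sigma)}{\Gamma(1+\eta)(-Q^2)^{\sigma}}\int\! dx\,dy\,\frac{w^{n-1+\eta}}{(xy)^\sigma}\left[-\frac{2w}{xy}+\frac{2(1-\epsilon)(1-\epsilon-\sigma)}\sigma\right]. \tag{3.10}$$

The integrals follow from $\int dx\,dy\,(xy)^{a-1}w^{a'-1}=\Gamma^2(a)\Gamma(a')/\Gamma(2a+a')$. In particular,

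$$F_2(0)=r_\Gamma(-Q^2)^{-\epsilon}\Big[-\frac2{\epsilon^2}-\frac{17}{3\epsilon}-\frac{124}9+O(\epsilon)\Big].$$

With $a_0=g_s^2/(4\pi)^{d/2}$, the bare form factor through two loops is

$$F=1+a_0C_FF_2(0)-8a_0^2C_FT_Fn_f\frac{\Gamma(\epsilon)\Gamma^2(2-\epsilon)}{\Gamma(4-2\epsilon)}F_2(\epsilon)+F^{(2)}_{n_f=0}. \tag{3.11}$$

The last term is the two-loop contribution $\hat{\mathcal F}^{Q,q,(2)}$ of Ahmed et al., defined in eqs. (2.12)–(2.13) of [11] with $d=4+\epsilon$ and evaluated at $n_f=0$. Their operator is the flavour singlet. It differs from ours only by insertions into a closed quark loop, which are proportional to $n_f$. The only $n_f$ dependence for our operator is the vacuum polarisation, which gives the third term.

Equations (3.4)–(3.11) complete the process-dependent input of an NNLO calculation, or of a MiNNLO$_{\rm PS}$ generator [20].

### 3.5 Checks

The amplitudes pass the following analytic tests.

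1. **Poles.** For $c=-z_P/2$, the $b$ functions in each line of (3.7) have total coefficient $-\frac{17}3\mathcal A_0$. This is the universal infrared coefficient $-3$ [21] plus the ultraviolet coefficient $-\frac83$ of the twist-two operator. The double poles also agree with [21].

2. **Collinear limits.** For both $p_2\parallel p_3$ and $p_1\parallel p_2$, each line of (3.7) tends to the vector amplitude times the Born value of $f$, plus $\mathcal A_0[-\frac83b(Q^2)-\frac{10}9]$. After the scheme conversion of Appendix A, this bracket equals $(F_2-F_1)/r_\Gamma$, as factorisation requires. This tests the rational terms.

3. **Conservation.** The $Q^2$ cut contains the conserved two-parton matrix element. The coefficients of $\mathrm{Ls}$ and $\ln Q^2$ in (3.8) are indeed transverse to $P$.

4. **Known results.** For $\Delta\cdot P=0$, the coefficient of $c$ in $\mathcal A_{\rm lc}$ reduces to the leading-colour vector amplitude [22]. The $n_f$ term of (3.11) reproduces the term $-\frac{128}{27}C_FT_Fn_f$ of the two-loop non-singlet anomalous dimension.

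## 4 Anatomy of the spin-two contribution

For longitudinal $W^\pm$ bosons at large $Q$, the operator $Q_T$ changes the Born cross section by the fraction $\mp C_TQ^4\cos\theta/(g_2^2\Lambda^4)$. Here $\theta$ is the angle between the incoming quark and the $W$ boson. Its QCD corrections are not those of the SM. From (3.10), the renormalised form factors differ by the factor

$$1+\frac{\alpha_sC_F}{4\pi}\Big(\frac83\ln\frac{-Q^2}{\mu^2}-\frac{52}9\Big). \tag{4.1}$$

The Born term is odd in $\cos\theta$ and drops out of the $Wh$ mass spectrum. Radiation changes this. Integrating over the leptons gives the tensor $-g^{\nu\rho}+p_V^\nu p_V^\rho/m^2$. After averaging over the $W$ direction, only $O^{0i}$ interferes with the current, with relative weight

$$2\xi\chi\,\frac{\mathrm{Re}\,(P_\mu O^{\mu\nu}J_\nu^*)}{-Q^2\,J\cdot J^*},\qquad \chi=Q\,\frac{3m^2E_h+\mathbf p_V^2(E_h-E_V)}{3m^2+\mathbf p_V^2}. \tag{4.2}$$

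The numerator vanishes for two partons. For three partons, $P_\mu O^{\mu\nu}=\bar u(\not\!p_2\varepsilon_2^\nu-\not\!\varepsilon_2p_2^\nu)v$, and the helicity sums are

$$P_\mu O^{\mu\nu}J_\nu^*=2(s_{12}-s_{23}),\qquad -J\cdot J^*=4\,\frac{(s_{12}+s_{13})^2+(s_{23}+s_{13})^2}{s_{12}s_{23}} .$$

The interference integrates to zero in the $q\bar q$ channel. In the $qg$ channel it crosses to $2(\hat s-\hat t)$. Let $\tau=Q^2/\hat s$, and normalise the Born coefficient function to $\delta(1-\tau)$. The NLO corrections are then

$$\delta\Delta_{qg}=-\delta\Delta_{\bar qg}=\frac{\alpha_sT_F}{4\pi}\,\xi\chi\,\frac{(1-\tau)(3-\tau)}\tau . \tag{4.3}$$

Since $\chi\to m_h^2+5m^2$ at large $Q$, this effect grows only as $Q^2$. The $Q^4$ growth is confined to angular observables.

## 5 Conclusions

We have obtained the NNLO QCD amplitudes of Drell–Yan type for $Vh$ production through order $1/\Lambda^4$, for all flavour-symmetric operators that enter the Born process. Exactly one operator, $Q_T$, requires QCD amplitudes beyond those of the SM. They are given in (3.4)–(3.11). For all other operators, (3.2) transfers the accuracy of any differential SM calculation to the SMEFT, which at present means N³LO for $W^+h$ production.

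The amplitudes of Section 3 do not depend on the colourless final state, so they also apply to spin-two operators in charged-current Drell–Yan, $WZ$ and $W\gamma$ production. A numerical implementation, the operators without a Born amplitude and the N³LO corrections to $Q_T$ remain open.

## A Derivation of the one-loop amplitude

### A.1 Rules

We take $\not\!\varepsilon_2=(|1\rangle[2|+|2]\langle1|)/\langle12\rangle$, so that $\langle1|\not\!\varepsilon_2=0$, and use background Feynman gauge [23]. The loop measure is $\mu^{2\epsilon}d^dk/(i\pi^{d/2}r_\Gamma)$.

Emission from a quark propagator replaces $S$ by $-S\not\!\varepsilon_2S$. A virtual gluon gives $\gamma^\alpha\cdots\gamma_\alpha/l^2$, with $\gamma^\alpha\to-2\Delta^\alpha$ if it ends on the operator. Emission from the virtual gluon replaces

$$\frac{g^{\alpha\beta}}{l^2}\ \to\ \frac{2\varepsilon_2\!\cdot l\,g^{\alpha\beta}+2(p_2^\alpha\varepsilon_2^\beta-\varepsilon_2^\alpha p_2^\beta)}{l^2(l-p_2)^2}.$$

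Here $l$ flows away from the end $\alpha$, which is the one nearer to quark 1. Graphs with colour factor $C_F$ enter both lines of (3.7).

For the odd Dirac strings that occur, $\gamma^\alpha\Gamma\gamma_\alpha=-2\Gamma_{\rm reversed}+2\epsilon\Gamma$. The amplitudes $\mathcal A_{\rm lc,sl}$ are defined by the first term.

The second term describes scalar exchange, whose graphs have no infrared poles. Its self-energy and quark–gluon vertex poles cancel by the Ward identity. Only the local pole of the operator survives. It gives $-2C_F\int dx\,dy\,w^{n-1}$ times the tree amplitude. This is $-C_F$ for the current, and the $-C_F/3$ of (3.6) for spin two.

Feynman parameters are introduced through

$$\int\frac{\mathcal N}{D_1\cdots D_n}=\frac{(-1)^n\mu^{2\epsilon}}{r_\Gamma}\int\! d^nx\,\delta\Big(1-\sum x_i\Big)\sum_r\Big(-\frac12\Big)^r\Gamma(n-2-r+\epsilon)\,\mathcal F^{\,2+r-n-\epsilon}\mathcal N_r . \tag{A.1}$$

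Here $\mathcal N_r$ is the shifted numerator with $r$ pairs of loop momenta replaced by metric tensors.

### A.2 Graphs with one scale

A one-scale triangle has $\mathcal F=-xys$. Its $r=0$ term follows from the polynomial $\mathcal N_0/s$ by the replacements

$$1\to t,\qquad x,y\to-b,\qquad x^2,y^2\to-\tfrac12b,\qquad xy\to\tfrac12,\qquad x^2y,xy^2\to\tfrac16 . \tag{A.2}$$

The table lists these graphs, with $O$ denoting the operator. The scale of each is that of the $b$ function in its last column.

| Virtual gluon | Emission from | Colour | $\mathcal N_0/s$ | Bubble or $r=1$ term |
|---|---|---|---|---|
| $\bar q$–$\bar q$ | outer $\bar q$ | $C_F$ | – | $-Jf_1b_{23}$ |
| $\bar q$–$\bar q$ | inner $\bar q$ | $-\frac1{2N}$ | $2f_1J_2x\bar y$ | $Jf_1b_{23}$ |
| $\bar q$–$\bar q$ | gluon | $\frac N2$ | $-2f_1(xyJ_3+\bar yJ_2)$ | $Jf_1(b_{23}+1)$ |
| $O$–$\bar q$ | outer $\bar q$ | $C_F$ | – | $J(z_2+z_3)b_{23}$ |
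| $O$–$\bar q$ | inner $\bar q$ | $-\frac1{2N}$ | $2z_3x(xJ_3+\bar yJ_2)$ | $-\kappa b_{23}$ |
| $O$–$\bar q$ | gluon | $\frac N2$ | $2(xz_2+\bar yz_3)(J_2+yJ_3)$ | $-\kappa(b_{23}+1)$ |
| $q$–$O$ | inner $q$ | $-\frac1{2N}$ | $2\kappa xy$ | $-\kappa b_{12}$ |
| $q$–$O$ | gluon | $\frac N2$ | $-2\kappa\bar x$ | $-\kappa(b_{12}+1)$ |
| $q$–$\bar q$ | $O$ | $-\frac1{2N}$ | $-2\kappa\bar x\bar y$ | $\kappa b_{13}$ |

Emission from the outer quark and the vertex corrections on the quark leg vanish in our gauge. Apart from the four graphs treated below, all others are scaleless. The table sums to

$$\begin{aligned}
\Sigma_{\rm lc}&=J_2\big[f_1(1-2t_{23}-2b_{23})-z_2b_{23}+z_3(2t_{23}+4b_{23}+1)\big]-\kappa(2t_{12}+3b_{12}+1),\\
\Sigma_{\rm sl}&=J_2\big[-f_1(2b_{23}+1)+z_2b_{23}-z_3\big]-\kappa(2t_{13}+3b_{13}+b_{12}).
\end{aligned}\tag{A.3}$$

### A.3 Graphs that depend on $Q^2$

Let $k$ be the quark momentum at the operator, with $k^2=k_{(4)}^2-\lambda^2$. Set $D_0=k^2$, $D_I=(k-p_I)^2$ and $f=f(k)$, and define

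$$[Y|=\langle1|k-P|z]\,\langle z|k+\lambda^2\langle1z\rangle[z| .$$

In the remaining graphs the virtual gluon spans the operator. The external gluon is emitted from the outer antiquark ($a$), the virtual gluon ($b$), the inner antiquark ($c$) or the inner quark ($d$):

$$\begin{aligned}
G_a&=-\frac2{\langle23\rangle}\int\frac{f\,\big([Y2]+[Y3]\langle13\rangle/\langle12\rangle\big)}{D_0D_1D_P},&
G_c&=\frac2{\langle12\rangle}\int\frac{f\,[Y3]\langle1|k-P|2]}{D_0D_1D_{13}D_P},\\
G_b&=-2\int\frac{f\,\big([Y3]\langle1|k|2]/\langle12\rangle-[Y2][23]\big)}{D_0D_1D_{12}D_P},&
G_d&=\frac2{\langle12\rangle}\int\frac{f\,[Y2]\langle1|k-P|3]}{D_0D_2D_{12}D_P}.
\end{aligned}\tag{A.4}$$

Here and below, ultraviolet-finite boxes proportional to $\lambda^2$ are dropped because they are $O(\epsilon)$. The colour structures are

$$\mathcal A_{\rm lc}=\Sigma_{\rm lc}+G_a+G_b,\qquad \mathcal A_{\rm sl}=\Sigma_{\rm sl}+G_a+G_c+G_d .$$

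**Leading colour.** We cancel propagators by spinor algebra, in the spirit of [24]. Put $l=k-p_1$ and $\omega=\langle1|P|z]$. Use the Schouten identity together with $\langle2|l|2]=D_1-D_{12}$ and $\langle3|l|3]=D_{12}-D_P+s_{23}$. The numerator of $G_a+G_b$ over the box denominators becomes

$$-\frac{2f}{\langle23\rangle}\Big(\frac{\langle13\rangle}{\langle12\rangle}[Y3]D_1+[Y2]D_P-[23][Y|l|3\rangle\Big).$$

Furthermore,

$$[Y|l|3\rangle=(D_1+\lambda^2)\big(\langle13\rangle z_k-\langle z3\rangle\omega\big)+\langle z1\rangle\big(D_0\langle3|l|z]-\omega\langle3|l|1]\big).$$

The $\lambda^2$ term drops out because its only divergent contraction is $\Delta^2=0$. Hence $G_a+G_b=-2(I_1+I_2+I_3+I_4)$, where the $I_i$ are, in order, the terms of

$$\int f\left\{\frac{[Y2]}{\langle23\rangle D_0D_1D_{12}}-\frac{[23]\langle z1\rangle\langle3|l|z]}{\langle23\rangle D_1D_{12}D_P}+\frac{n(k)}{D_0D_{12}D_P}+\frac{J\langle12\rangle[23]\langle3|l|1]}{D_0D_1D_{12}D_P}\right\}, \tag{A.5}$$

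$$n(k)=\frac{\langle13\rangle[Y3]}{\langle12\rangle\langle23\rangle}-\frac{[23]}{\langle23\rangle}\big(\langle13\rangle z_k-\langle z3\rangle\omega\big).$$

The first two integrals have one scale. Their polynomials are $\bar x(J-yJ_2)(f_1-xz_1+yz_2)$ and $-J_2\bar x(f_1+\bar xz_2+yz_3)$. Only the first has a contraction, $\mathcal N_1=(2-d)J_2f$. This gives

$$\begin{aligned}
I_1={}&J\big[f_1(t_{12}+b_{12})+\tfrac12z_1b_{12}-z_2(b_{12}+\tfrac12)\big]\\
&+J_2\big[\tfrac12f_1(b_{12}+1)+z_1(\tfrac16b_{12}+\tfrac5{18})+z_2(\tfrac13b_{12}+\tfrac29)\big],\\
I_2={}&-J_2\big[f_1(t_{23}+b_{23})+z_2(t_{23}+\tfrac32b_{23})-z_3(b_{23}+\tfrac12)\big].
\end{aligned}\tag{A.6}$$

In $I_3$ the shift is $k\to uK$ with $K=P-xp_3$. The measure is $u\,du\,dx$, and $\mathcal F=-u\bar uK^2$. The identity $\langle1|K|z]\langle z|K|3]=z_K\langle12\rangle[23]-K^2\langle1z\rangle[z3]$ gives

$$n(uK)=(Q^2-s_{12})\big[J-\bar u\nu(\bar uJ+uxJ_3)\big]-uK^2J_3,$$

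while $\mathcal N_1=(2-d)J_3f$. Write $f_{12}=f_1+z_2$, $t_P=t(Q^2)$ and $\Theta=s_{12}(t_P-t_{12}-L_0)/(Q^2-s_{12})$. The $u$ integral yields

$$\begin{aligned}
I_3={}&J\big[f_{12}(t_P-t_{12})-z_3\Theta-(z_1+z_2)L_0-z_3(b_{12}-L_1-1)\big]\\
&+J_3\int_0^1\!dx\,\Big[\tfrac c2\big(b(K^2)-1\big)+\tfrac23z_K\big(b(K^2)-\tfrac13\big)\Big]\\
&-\nu\int_0^1\!dx\,\frac{Q^2-s_{12}}{K^2}\Big[J\big(\tfrac c2+\tfrac16z_K\big)+xJ_3\big(\tfrac c2+\tfrac13z_K\big)\Big].
\end{aligned}\tag{A.7}$$

The remaining integrals are $\int x^n(Q^2-s_{12})/K^2=L_n$ and $\int x^nb(K^2)=(b_{12}-L_{n+1})/(n+1)$.

In $I_4$ the shift is $k\to uK+\bar xp_1$ with $K=xp_1+p_2+yp_3$. The measure is $u\bar u\,du\,dx\,dy$, again with $\mathcal F=-u\bar uK^2$, and

$$\mathcal N_0=uJs_{12}s_{23}(f_{12}+yz_3-\bar uz_K),\qquad \mathcal N_1=2J\langle12\rangle[23]\langle3z\rangle[z1].$$

Terms of $\mathcal N_0$ without $x$ or $y$ are multiples of the scalar box, $2(t_{12}+t_{23}-t_P+\mathrm{Ls})/(s_{12}s_{23})$ [22]. The others are integrated by parts, using $xs_{12}=(1-y\partial_y)K^2$ and $ys_{23}=(1-x\partial_x)K^2$. With $\int dx\,dy/K^2=\mathrm{Ls}/s_{13}$, we obtain

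$$I_4=J\big[f_{12}(t_{12}+t_{23}-t_P)+z_3\Theta+f_*\,\mathrm{Ls}(s_{12},s_{23})+z_2(b_{23}+L_0)-z_1M\big]. \tag{A.8}$$

Both $\Theta$ and $t_P$ cancel in the sum, which is

$$G_a+G_b=\mathcal H-2J(f_1t_{12}+f_{12}t_{23}+z_2b_{23})-2I_2 . \tag{A.9}$$

Adding $\Sigma_{\rm lc}$ gives the first line of (3.7).

**Subleading colour.** We use the identity

$$[Y3]\langle1|k|2]=[Y2]\langle1|k|3]+[23]\langle z1\rangle\big(D_0\langle1|k-P|z]-\lambda^2\omega\big).$$

It shows that $G_b=\widetilde G_c+R$. Here $R$ is a triangle of scale $s_{23}$, with polynomial $-2(xJ_2+\bar yJ_3)(f_1+\bar xz_2+yz_3)$ and no contraction. Since $\widetilde G_a=G_a$, subtracting $R$ from (A.9) and applying the tilde gives

$$G_a+G_c=\widetilde{\mathcal H}-2Jf_1t_{13}+\big[J_2(2f_1-z_2)-2\kappa\big]b_{23}+z_3J_2 . \tag{A.10}$$

The graph $G_d$ is infrared finite. Its shift is $k\to\bar uK+\bar xp_2$, with $K$ as in (3.9) and with the measure and $\mathcal F$ of the same form as in $I_4$. Then $\langle1|k-P|3]\to-ux\langle12\rangle[23]$ and $\langle z|k|2]\to\bar u\langle z|K|2]$. The terms $r=0,1,2$ of (A.1) give the $1/(K^2)^2$, $1/K^2$ and $\kappa$ terms of (3.9), respectively. Thus $G_d=\mathcal B$, and adding (A.10) and $\Sigma_{\rm sl}$ gives the second line of (3.7).

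To integrate (3.9), define

$$I_{mn}=\int\frac{dx\,dy\,x^my^n}{K^2},\qquad \alpha_m=\int\frac{dx\,x^m}{K^2|_{y=1}},\qquad \alpha'_n=\int\frac{dy\,y^n}{K^2|_{x=1}} .$$

The last two are elementary. The relation $\partial_y(y/K^2)=xs_{12}/(K^2)^2$ and its counterpart in $x$ imply

$$\begin{aligned}
s_{12}\int dx\,dy\,\frac{x^{m+1}y^n}{(K^2)^2}&=\alpha_m-nI_{mn},\\
(n+1)s_{23}I_{m,n+1}&=s_{23}\alpha_m+s_{12}\big[\alpha_m+\alpha'_n-(m+n+1)I_{mn}\big].
\end{aligned}\tag{A.11}$$

The same relations hold with $x\leftrightarrow y$ and $s_{12}\leftrightarrow s_{13}$. The recursion starts from $I_{00}=\mathrm{Ls}(s_{12},s_{13})/s_{23}$. The logarithm in (3.9) reduces to the same integrals by parts.
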